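\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Singular chain intersection homology and the Deligne sheaf\\ on homotopically stratified and general filtered spaces}
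\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the sheaf of singular intersection chains is the Deligne sheaf on every locally compact homotopically stratified space with ENR strata whose regular stratum is a homology manifold. The perversity and the local coefficients are arbitrary. This covers all of Quinn's manifold homotopically stratified spaces, with no assumption on neighborhoods, on low-dimensional strata, or on domination of homotopy links. More generally, on a locally compact space filtered by dimension, we give two local conditions that are necessary and sufficient for singular intersection chains and cochains both to yield Deligne sheaves. Constructibility, Poincar\'e duality and topological invariance follow.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. Both concern the question of when singular intersection chains and Deligne's sheaf construction define the same theory.

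The first is to settle the question for Quinn's \emph{homotopically stratified spaces}. Friedman \cite{F07} proved that the two theories agree on topological pseudomanifolds, and he raised the problem of extending this to Quinn's spaces. He later solved it for those spaces that have sufficiently many local approximate tubular neighborhoods \cite{F09}. We remove this hypothesis. We also do not need the strata to be manifolds: it is enough that they are ENRs and that the regular stratum is a homology manifold.

The second aim is to find what is really required when the space has no such structure. We isolate a \emph{cone condition} and a \emph{general position condition}, both local and both stated in terms of finite chains. Together they are equivalent to the agreement of the singular theory with the sheaf theory in homology and cohomology.

\subsection{Background}

Goresky and MacPherson \cite{GM2} characterized the Deligne sheaf by a normalization axiom, a stalk vanishing axiom and an attaching axiom, and they verified these for the sheaf of PL intersection chains. King \cite{Ki} defined intersection homology by singular chains. In \cite{F07}, Friedman sheafified King's complex, introduced the coefficient system $\mc G_0$ that is needed for the superperversities of Cappell and Shaneson \cite{CS}, and proved that
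\begin{equation}\label{E: comparison}
I^{\bar p}H^\infty_{n-i}(X;\mc G_0)\cong \H^i(X;\mc P^*_{\bar p}(\mc G\otimes\mc O))
\end{equation}
on a paracompact $n$-dimensional topological pseudomanifold. He extended this to arbitrary perversities in \cite{F10}. Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST} gave a cochain model of the Deligne sheaf on the same spaces. The sheaf theory of locally conelike spaces (CS sets) is due to Habegger and Saper \cite{HS}.

All of this work relies on neighborhoods homeomorphic to $\R^d\times cL$ with $L$ compact. In the manifold homotopically stratified spaces of Quinn \cite{Q88}, such a description holds only up to homotopy, and $L$ is a space of paths. That suffices for finite chains, and Quinn \cite{Q87} used it to prove topological invariance. The attaching axiom, however, concerns locally finite chains on deleted neighborhoods, and these are not preserved by homotopy equivalences that fail to be proper. This difficulty is pointed out in \cite[\S3.1]{F07}.

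The strongest earlier result that we know on these spaces is that of \cite{F09}. There \eqref{E: comparison} and Poincar\'e duality are proved for spaces with manifold strata, compactly dominated local holinks, and sufficiently many local approximate tubular neighborhoods. The neighborhoods are supplied by a deep theorem of Hughes \cite{Hu02}, which applies, for example, if the singular set is compact and all non-minimal strata have dimension at least five.

We do not compute with locally finite chains on deleted neighborhoods at all. Instead we deduce the attaching axiom from a statement about finite chains near compact subsets of a stratum, proved by induction on the dimension of the subset. The induction is a form of the classical Mayer--Vietoris argument of Wilder (see \cite[\S II.17]{Br}), and it uses nothing about the stratum except its dimension. Our results are as follows.

\begin{itemize}
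\item Let $X$ be locally compact and filtered by dimension, with regular stratum a homology manifold. The singular intersection chain and cochain sheaves are both Deligne sheaves if and only if the cone and general position conditions hold (Theorem \ref{T: criterion}).

\item If $X$ is also homotopically stratified, both conditions always hold. So \eqref{E: comparison} is true for every perversity and every local system (Theorem \ref{T: main}). The singular strata in the closure of the regular stratum are automatically homology manifolds (Proposition \ref{P: homology manifold}).

\item On all of these homotopically stratified spaces, the intersection chain sheaf is constructible, satisfies Poincar\'e duality, and, for traditional perversities, is independent of the stratification (Section \ref{S: consequences}).

\item Theorem \ref{T: main} becomes false if one drops local compactness or either of Quinn's two conditions (Section \ref{S: examples}).
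\end{itemize}

\subsection{Outline}

Section \ref{S: chains} treats chains. After the definitions in Sections \ref{S: spaces} and \ref{S: IC}, Section \ref{S: excision} gives excision in the generality that we need. Section \ref{S: compute} contains the computations for cones, products and homotopically stratified spaces. Section \ref{S: compact} contains the induction on dimension.

Section \ref{S: sheaves} treats sheaves. We introduce them in Section \ref{S: sheafify} and study the attaching axiom in Section \ref{S: attach}. The two main theorems are proved in Sections \ref{S: criterion} and \ref{S: main}. Sections \ref{S: consequences} and \ref{S: examples} contain the consequences and the counterexamples.

\section{Chains}\label{S: chains}

\subsection{Filtered spaces and homotopically stratified spaces}\label{S: spaces}

Topological spaces are assumed to be metrizable, $I=[0,1]$, and $\dim$ is covering dimension. On separable spaces it equals the small inductive dimension and satisfies the countable sum theorem for closed sets \cite{HW}.

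An \emph{ENR} is a retract of an open subset of a euclidean space. Equivalently, it is locally compact, separable, finite-dimensional and locally contractible. A \emph{homology $d$-manifold} is an ENR $M$ with $H_*(M,M-y;\Z)\cong H_*(\R^d,\R^d-0;\Z)$ for all $y\in M$. If nonempty, it has dimension $d$, and its orientation sheaf $\mc O_M$, with stalks $H_d(M,M-y;\Z)$, is locally constant \cite[Chapter V]{Br}.

A \emph{filtered space} is a space with closed subsets $X=X^n\supset\cdots\supset X^0\supset X^{-1}=\emptyset$. Its \emph{strata} are the sets $X_d=X^d-X^{d-1}$. We call $X_n$ the regular stratum and put $\Sigma=X^{n-1}$. A map is \emph{filtered} if it takes the $d$th stratum into the $d$th stratum for each $d$. A homotopy is \emph{stratum-preserving} if each track lies in one stratum.

Let $V\subset U$ be neighborhoods of a point $x$. A \emph{contraction} of $V$ in $U$ is a homotopy $h:V\times I\to U$ that fixes $x$, is stratum-preserving on $V\times(0,1]$, and satisfies $h(y,0)=x$ and $h(y,1)=y$. We call $X$ \emph{pointwise tame} if each point of $\Sigma$ has a neighborhood with a contraction in $X$. By continuity, each neighborhood $U$ of the point then contains a neighborhood with a contraction in $U$.

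\begin{definition}
A filtered space $X$ is \emph{dimensionally filtered} if it is locally compact and separable, $\dim X_d\le d$ for all $d$, and $X_n$ is a homology $n$-manifold. We write $\mc O=\mc O_{X_n}$.
\end{definition}

In this case $\dim X^d\le d$ by the sum theorem. Separability is only a convenience, since a locally compact metrizable space is a disjoint union of separable ones.

For $d<n$ and $S=X_d$, the \emph{holink} $E$ of $S$ is the space of paths $\omega:I\to X$ such that $\omega(0)\in S$ and $\omega((0,1])$ lies in a single stratum $X_j$ with $j>d$. It has the compact-open topology and is filtered by the endpoint map $\ev(\omega)=\omega(1)$. We put $\pi(\omega)=\omega(0)$.

\begin{definition}\label{D: hs}
A dimensionally filtered space is \emph{homotopically stratified} if, for each $d<n$, the stratum $S=X_d$ is an ENR whose components have dimension $d$, and the following hold.
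\begin{itemize}
\item[(T)] There are an open neighborhood $W$ of $S$ in $X-X^{d-1}$ and a homotopy $h:W\times I\to X-X^{d-1}$ that fixes $S$, is stratum-preserving on $W\times(0,1]$, and satisfies $h(w,0)\in S$ and $h(w,1)=w$.
\item[(F)] The map $\pi:E\to S$ is a stratified fibration. That is, to $\omega\in E$ and a path $\gamma$ in $S$ starting at $\omega(0)$ one can assign continuously a path $t\mapsto\lambda_t(\omega,\gamma)$ in a single stratum of $E$ that starts at $\omega$ and covers $\gamma$.
\end{itemize}
\end{definition}

Quinn's definition \cite{Q88} imposes (T) and (F) only on the subspaces $X_d\cup X_j$ with two strata. The two definitions are equivalent. Indeed, Hughes \cite[\S6]{Hu99} proves that if a metric space with finitely many strata satisfies the pairwise conditions, then every closed union of strata is stratified forward tame and its holink evaluation is a stratified fibration; see also \cite[\S3]{Q88}. For $X_d\subset X-X^{d-1}$, these conclusions are (T) and (F).\footnote{Hughes assumes the frontier condition. The proof of Lemma \ref{L: closure} uses one pair of strata at a time, and it shows that this condition can be arranged by cutting each $X_d$ into finitely many open and closed pieces, working down from $d=n$.} In particular, Definition \ref{D: hs} includes all manifold homotopically stratified spaces (without boundary), whether or not their local holinks are compactly dominated.

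\begin{lemma}\label{L: closure}
Let $X$ be homotopically stratified and let $j>d$. Then $\overline{X_j}\cap X_d$ is the set of initial points of the paths in $E$ that end in $X_j$, and it is open and closed in $X_d$. The closure of $X_n$ is homotopically stratified.
\end{lemma}
\begin{proof}
Let $A$ be the set of initial points. By (F), it is a union of path components of the ENR $X_d$, so it is open and closed. Clearly $A\subset\overline{X_j}$. Conversely, if $w_r\in X_j$ converge to $x\in X_d$, then the points $h(w_r,0)\in A$ converge to $x$, so $x\in A$. Thus $\overline{X_n}$ is a closed union of components of strata, and $h$ and $\lambda$ restrict to it.
\end{proof}

\subsection{Intersection homology}\label{S: IC}

Fix a commutative ring $R$ with unit and a local system $\mc G$ of $R$-modules on $X_n$. No finiteness is assumed of either. A \emph{perversity} is any function $\bar p:\Sigma\to\Z$ that is locally constant on each stratum. For $x\in X_{n-k}$, $k\geq1$, we put
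\[
m(x)=k-\bar p(x),\qquad \bar q(x)=m(x)-2.
\]
Thus $\bar q$ is the complementary perversity.

We use the chains with coefficients $\mc G_0$ of \cite{F07,F10}. A coefficient of a singular simplex $\sigma:\Delta^i\to X$ is a section of $\sigma^*\mc G$ over $\sigma^{-1}(X_n)$. Coefficients restrict to faces, and a simplex contained in $\Sigma$ has only the zero coefficient. The simplex $\sigma$ is \emph{allowable} if every $z\in\sigma^{-1}(\Sigma)$ lies in the $(i-m(\sigma(z)))$-skeleton of $\Delta^i$. An \emph{intersection chain} is a chain $\xi$ such that all simplices with nonzero coefficient in $\xi$ or $\bd\xi$ are allowable. Its support $|\xi|$ is the union of the images of its simplices with nonzero coefficient.

The finite and the locally finite intersection chains form complexes $I^{\bar p}C^c_*(X;\mc G_0)$ and $I^{\bar p}C^\infty_*(X;\mc G_0)$. We usually abbreviate these to $IC_*(X)$ and $IC^\infty_*(X)$, and similarly for homology. \emph{So $IH_*$ without a superscript always refers to finite chains.} Relative complexes are quotients by the chains of $X$ that are supported in the subspace.

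The following is immediate from the definition. If $Z$ is a closed subset of $\Sigma$ on which $m$ is constant, then
\begin{equation}\label{E: miss}
IC_i(X,X-Z)=0\qquad\text{for } i<m(Z).
\end{equation}

On the source of a filtered map we use the perversity and coefficients pulled back from the target. For an unfiltered space $B$, the product $B\times Y$ has strata $B\times Y_d$ and the data pulled back from $Y$.

\subsection{Subdivision and excision}\label{S: excision}

The results here are those of \cite[\S2]{F07}. We include short proofs because we need them for arbitrary perversities and for path spaces.

In any linear triangulation of $\Delta^a\times\Delta^i$, the product of $\Delta^a$ with the $l$-skeleton of $\Delta^i$ is a subcomplex of dimension at most $a+l$. So if $\sigma$ is allowable, then so is the restriction of $\sigma\circ\mathrm{pr}_2$ to each top-dimensional simplex. This has three consequences.
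\begin{itemize}
\item The shuffle map defines a cross product $C_*(B;\Z)\otimes IC_*(Y)\to IC_*(B\times Y)$.
\item A stratum-preserving homotopy of filtered maps identifies the data pulled back along its two ends, and the two induced maps on $IH_*$ then agree.
\item Barycentric subdivision $\sd$ preserves finite and locally finite intersection chains. It is chain homotopic to the identity by an operator that also preserves them and does not enlarge supports.
\end{itemize}

The simplices of $\sd\sigma$ correspond to flags $F_0\subset\cdots\subset F_i$ of faces of $\Delta^i$. For $A\subset X$, let $\sd_A\sigma$ be the sum of the terms with $\sigma(F_0)\in A$. Then $\sd=\sd_A+\sd_{X-A}$. Write $b_l$ for the barycenter of $F_l$. The usual cancellations show that $\bd\sd_A\sigma-\sd_A\bd\sigma$ consists of the restrictions of $\sigma$ to simplices $[b_1,\dots,b_i]$. Such a simplex meets the $l$-skeleton of $\Delta^i$ in its face $[b_1,\dots,b_l]$, of dimension $l-1$. Hence these restrictions are allowable if $\sigma$ is, and \emph{$\sd_A$ preserves intersection chains}.

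\begin{lemma}\label{L: excision}
For $U,V\subset X$ open and $K\subset X$ compact, the maps
\[
IC_*(U)+IC_*(V)\to IC_*(U\cup V),\qquad IC_*(X,X-K)\to IC^\infty_*(X,X-K)
\]
are quasi-isomorphisms. In particular, $IH_*$ satisfies excision and has Mayer--Vietoris sequences for open sets.
\end{lemma}
\begin{proof}
Both maps are injective, and $\sd$ and its chain homotopy act on their sources and targets. So it suffices to show that each element of the target is carried into the source by some power of $\sd$.

For the first map, given $\xi$, choose $\delta$ so that every $\delta$-ball in $|\xi|$ lies in $U$ or in $V$. Subdivide until all simplices have diameter less than $\delta$. Let $A$ be the set of centers of the $\delta$-balls that lie in $U$. Then $\sd_A\xi\in IC_*(U)$ and $\sd_{X-A}\xi\in IC_*(V)$.

For the second map, let $A$ be the finite set of vertices of the simplices of $\xi$ that meet $K$. Then $\sd_A\xi$ is finite, and $\sd_{X-A}\xi$ misses $K$.
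\end{proof}

\subsection{Computations}\label{S: compute}

The next two lemmas adapt the cone and product arguments of \cite{Ki,F07}.

\begin{lemma}\label{L: cone}
Let $x\in\Sigma$. If the neighborhood $V$ of $x$ has a contraction in $U$, then $IH_i(V)\to IH_i(U)$ is zero for $i\ge m(x)-1$.
\end{lemma}
\begin{proof}
For $\sigma:\Delta^i\to V$, the map $(z,t)\mapsto h(\sigma(z),t)$ defines a simplex $c\sigma:\Delta^{i+1}\to U$ with apex at $t=0$. We have $(c\sigma)^{-1}(X_n)=\sigma^{-1}(X_n)\times(0,1]$, so each coefficient of $\sigma$ extends uniquely to $c\sigma$. Then $\bd c\xi=\xi-c\bd\xi$. This holds in degree $0$ as well, because $x$ carries the zero coefficient.

Suppose that $\sigma$ is allowable. A point $(z,t)$ with $t>0$ and $z$ in the $l$-skeleton lies in the $(l+1)$-skeleton, and $m$ is constant along its track. So $c\sigma$ satisfies the allowability condition away from the apex. It satisfies it at the apex if $i+1-m(x)\ge0$. In this range, each intersection cycle $\xi$ bounds $c\xi$.
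\end{proof}

\begin{lemma}\label{L: product}
Let $B$ be an ENR and $Y$ a filtered space, with open subsets $B'$ and $Y'$. The cross product
\[
C_*(B,B';\Z)\otimes IC_*(Y,Y')\to IC_*\bigl(B\times Y,\,(B'\times Y)\cup(B\times Y')\bigr)
\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
First suppose $B'=Y'=\emptyset$. The claim holds for convex open $B\subset\R^N$ by homotopy invariance. It follows for finite unions of these by Mayer--Vietoris, for all open sets by direct limits, and for their retracts by naturality. The relative case follows from the five lemma and Lemma \ref{L: excision}.
\end{proof}

Now let $X$ be homotopically stratified, and let $x\in S=X_d$ with $d<n$. Let $\hat E=E\cup S$, where the points of $S$ are regarded as constant paths. This is a filtered subspace of $X^I$ with lowest stratum $S$. The \emph{local holink} is $L=L_x=\pi^{-1}(x)\subset E$. We put $\hat L=L\cup\{v\}$, where $v$ is the constant path at $x$. These spaces carry the data pulled back by $\ev$.

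Write $\omega^t(u)=\omega(tu)$. Then $(\omega,t)\mapsto\omega^t$ is a contraction of $\hat L$ in itself. By Lemma \ref{L: cone} and \eqref{E: miss}, with $m=m(x)$,
\begin{equation}\label{E: cone}
IH_i(\hat L)=\begin{cases}IH_i(L),&i<m-1,\\0,&i\ge m-1,\end{cases}
\qquad
IH_i(\hat L,L)=\begin{cases}0,&i<m,\\IH_{i-1}(L),&i\ge m.\end{cases}
\end{equation}

Suppose that two filtered spaces have the same lowest stratum $B$. We call them \emph{equivalent along $B$} if there are filtered maps in both directions, defined near $B$ and equal to the identity on $B$, whose composites are homotopic near $B$ to the inclusions by stratum-preserving homotopies that fix $B$. Under such a homotopy, the tracks of points close enough to a subset of $B$ stay in any given neighborhood of that subset. So these equivalences can be restricted and composed.

The following local model is essentially due to Quinn \cite{Q87}; compare \cite{F03}. We prove it in a form that keeps the stratum fixed.

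\begin{proposition}\label{P: model}
There is an open neighborhood $B$ of $x$ in $S$ such that $(X-X^d)\cup B$ and $B\times\hat L$ are equivalent along $B$, compatibly with the perversities and coefficients.
\end{proposition}
\begin{proof}
\emph{Step 1: $X-X^{d-1}$ and $\hat E$ are equivalent along $S$.} Use $\ev$ and the map $\eta(w)=h(w,\cdot)$ given by (T). Then $\ev\circ\eta$ is the inclusion. For a path $\omega\in\hat E$ with image in $W$, consider the two families of paths
\[
u\mapsto h\bigl(\omega(\max(u,t)),u\bigr),\qquad u\mapsto h\bigl(\omega(u),\max(u,t)\bigr),\qquad t\in I.
\]
They lie in the same stratum of $\hat E$ as $\omega$, and they agree for $t=0$. For $t=1$ they are $\eta(\ev\omega)$ and $\omega$. If $\omega$ is constant, they all equal $\omega$. This gives the required homotopy.

\emph{Step 2: the lifting function can be extended to $\hat E$.} Fix a metric on $X$, and let $\|\omega\|$ be the greatest distance from $\omega(0)$ to a point of $\omega$. Choose a continuous $\phi:[0,\infty)\to I$ that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\epsilon>0$, put
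\[
\rho_\epsilon(\omega)=\omega^s,\qquad\text{where}\quad s=\int_0^1\phi\bigl(\|\omega^a\|/\epsilon\bigr)\,da .
\]
The number $s$ is positive and continuous in $(\omega,\epsilon)$. If $\|\omega\|\le\epsilon$, then $\rho_\epsilon(\omega)=\omega$. Moreover $\|\rho_\epsilon(\omega)\|\le2\epsilon$, since otherwise the integrand would vanish on some interval $[s-\delta,1]$ and the integral would be less than $s$.

Define $\mu_t(\omega,\gamma)=\rho_{\|\omega\|}(\lambda_t(\omega,\gamma))$ for $\omega\in E$, and $\mu_t(\omega,\gamma)=\gamma(t)$ for constant $\omega$. Since $\|\mu_t(\omega,\gamma)\|\le2\|\omega\|$, this is continuous also at the constant paths. It is a stratum-preserving lifting function for $\pi:\hat E\to S$.

\emph{Step 3: trivialization.} Put $T_\gamma=\mu_1(\cdot,\gamma)$. Replacing $\gamma$ by $\gamma^t$ deforms $T_{\gamma^{-1}}T_\gamma$ to $T_cT_c$, where $c$ is a constant path. The maps $\mu_t(\cdot,c)$ then deform it to the identity. These homotopies are fiberwise, stratum-preserving and continuous in $\gamma$, and they fix the constant paths.

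Since $S$ is an ENR, $x$ has an open neighborhood $B$ with a continuous family of paths $\gamma_b$ in $S$ from $x$ to $b\in B$, where $\gamma_x$ is constant. The maps
\[
(b,\omega)\mapsto T_{\gamma_b}\omega,\qquad \omega\mapsto\bigl(\pi\omega,\,T_{\gamma_{\pi\omega}^{-1}}\omega\bigr)
\]
are therefore inverse equivalences along $B$ between $B\times\hat L$ and $\pi^{-1}(B)\subset\hat E$. The homotopy $\mu_t(\omega,\gamma_b)$ joins the first map to the projection $B\times\hat L\to\hat L\subset\hat E$. So it identifies the data pulled back by that map with the product data. Now combine this with Step 1.
\end{proof}

\begin{corollary}\label{C: local}
Let $X$ be homotopically stratified, with the notation above.
\begin{enumerate}
\item $X$ is pointwise tame.
\item The system of neighborhoods $U$ of $x$ is pro-homotopy equivalent to $\hat L$, through filtered maps and stratum-preserving homotopies, compatibly with the data. In particular, the pro-module $\{IH_i(U)\}$ is isomorphic to $IH_i(\hat L)$.
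\item Naturally for compact $K\subset B$, we have
\[
IH_*(X,X-K)\cong H_*\bigl(C_*(S,S-K;\Z)\otimes IC_*(\hat L,L)\bigr).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), first deform a small neighborhood of $x$ so that it factors through $B\times\hat L$. Then apply the contraction $(\gamma_b(t),\omega^t)$.

For (2), let $\hat L_\epsilon=\{\omega\in\hat L:\|\omega\|<\epsilon\}$. By the proposition, we may replace the system $\{U\}$ by the system $\{B'\times\hat L_\epsilon\}$, where $B'$ runs over the neighborhoods of $x$ in $B$. The paths $\gamma_b$ show that this is pro-homotopy equivalent to $\{\hat L_\epsilon\}$. Each inclusion $\hat L_\epsilon\subset\hat L$ is a stratum-preserving homotopy equivalence, with inverse $\rho_{\epsilon/3}$.

For (3), the maps and homotopies of the proposition preserve the complement of $K$. By excision, they identify $IH_*(X,X-K)$ with $IH_*(B\times\hat L,\,B\times\hat L-K\times v)$. Now apply Lemma \ref{L: product}.
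\end{proof}

\subsection{Neighborhoods of compact sets}\label{S: compact}

\begin{lemma}\label{L: decompose}
Let $K$ be compact with $\dim K\le e$, and let $\mc U$ be an open cover of $K$. Then $K=A_1\cup\cdots\cup A_r$, where each $A_l$ is compact and lies in a member of $\mc U$, and $A_l\cap(A_1\cup\cdots\cup A_{l-1})$ has dimension at most $e-1$.
\end{lemma}
\begin{proof}
Cover $K$ by open sets $O_1,\dots,O_r$ whose closures lie in members of $\mc U$ and whose frontiers have dimension at most $e-1$. Put $A_l=\bar O_l-(O_1\cup\cdots\cup O_{l-1})$. The intersections in question lie in $\bigcup\Fr O_l$.
\end{proof}

We call a compact set $K\subset X$ \emph{acyclic in degree $i$} if each open $U\supset K$ contains an open $V\supset K$ such that $IH_i(V)\to IH_i(U)$ is zero. When $R$ is noetherian, we call $K$ \emph{finite in degree $i$} if the same holds with ``is zero'' replaced by ``has finitely generated image.''

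\begin{proposition}\label{P: compact}
Let $K\subset X$ be compact with $\dim K\le e$. If each point of $K$ is acyclic in all degrees $\ge a$, then $K$ is acyclic in all degrees $\ge a+e$. The same holds with ``finite'' in place of ``acyclic.''
\end{proposition}
\begin{proof}
Call a module \emph{negligible} if it is zero, or, for the second statement, finitely generated. We use induction on $e$, beginning with the empty set at $e=-1$.

Fix $i\ge a+e$ and an open $U\supset K$. Call a compact $A\subset K$ \emph{good} if it has an open neighborhood $V_A\subset U$ such that $IH_i(V_A)$ has negligible image in $IH_i(U)$. All sufficiently small compact sets are good. By Lemma \ref{L: decompose}, it suffices to prove that $A\cup B$ is good whenever $A$ and $B$ are good and $\dim(A\cap B)\le e-1$.

By induction, there is an open set $W$ with $A\cap B\subset W\subset V_A\cap V_B$ such that $IH_{i-1}(W)$ has negligible image in $IH_{i-1}(V_A\cap V_B)$. The compact sets $A-W$ and $B-W$ are disjoint. So there are open neighborhoods $V_A'\subset V_A$ of $A$ and $V_B'\subset V_B$ of $B$ with $V'_A\cap V_B'\subset W$.

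Let $H$ be the image of $IH_i(V_A'\cup V_B')$ in $IH_i(V_A\cup V_B)$. By naturality, the Mayer--Vietoris boundary map takes $H$ onto a negligible module. Its kernel on $H$ lies in the image of $IH_i(V_A)\oplus IH_i(V_B)$, and so has negligible image in $IH_i(U)$. Hence $H$ has negligible image in $IH_i(U)$.
\end{proof}

\section{Sheaves}\label{S: sheaves}

From here until Section \ref{S: examples}, $X$ is dimensionally filtered. We work in the derived category of possibly unbounded complexes of sheaves of $R$-modules. Since $X$ is finite-dimensional, direct images, compactly supported cohomology and local cohomology can be computed from any complex of flabby sheaves; see \cite{Sp} for resolutions of unbounded complexes.

\subsection{Definition and basic properties}\label{S: sheafify}

As in \cite{F07}, let $\mc{IS}^*$ be the sheaf complex generated by the presheaf $U\mapsto IC^\infty_{n-*}(X,X-\bar U)$. Fix a quasi-isomorphism $\mc{IS}^*\to\mc I^*$ to a complex of injective sheaves. The following is proved by another method in \cite[\S3]{F07} for the perversities considered there.

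\begin{proposition}\label{P: hyper}
There are natural isomorphisms
\[
\H^j(K;\mc{IS}^*)\cong IH_{n-j}(X,X-K),\qquad \H^j_c(U;\mc{IS}^*)\cong IH_{n-j}(U)
\]
for $K$ compact and $U$ open, and $\H^j(X;\mc{IS}^*)\cong IH^\infty_{n-j}(X)$.
\end{proposition}
\begin{proof}
Put $Q(K)=IC^\infty_{n-*}(X,X-K)$. Supports of locally finite chains are closed. So $Q(K)$ is the direct limit of the $Q(N)$ over the compact neighborhoods $N$ of $K$, and $Q(x)$ is the stalk $\mc{IS}^*_x$. There is a natural map $Q(K)\to\Gamma(K;\mc I^*)$. Let $M(K)$ be the cohomology of its mapping cone. Then $M$ vanishes on points, and $M(K)=\varinjlim M(N)$. By Lemma \ref{L: excision} and the softness of $\mc I^*$, it has Mayer--Vietoris sequences for compact sets.

We show that $M(K)=0$ by induction on $\dim K$. A class $\alpha\in M(K)$ vanishes on a compact neighborhood in $K$ of each point. So it vanishes on all the pieces $A_l$ of some decomposition as in Lemma \ref{L: decompose}. By induction and Mayer--Vietoris, $M(K)=\bigoplus M(A_l)$, so $\alpha=0$. With Lemma \ref{L: excision}, this gives the first isomorphism.

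If $\bar U$ is compact, then $IC_*(U)$ is the kernel of the surjection $IC_*(X,X-\bar U)\to IC_*(X,X-\Fr U)$. Likewise $\Gamma_c(U;\mc I^*)$ is the kernel of the surjection $\Gamma(\bar U;\mc I^*)\to\Gamma(\Fr U;\mc I^*)$. So the natural map $IC_{n-*}(U)\to\Gamma_c(U;\mc I^*)$ is a quasi-isomorphism. The same follows for all $U$ by direct limits.

Finally, exhaust $X$ by compact sets $K_r\subset\Int K_{r+1}$. Then $IC^\infty_{n-*}(X)=\varprojlim Q(K_r)$ and $\Gamma(X;\mc I^*)=\varprojlim\Gamma(K_r;\mc I^*)$. Both towers have surjective bonding maps, so the map of limits is a quasi-isomorphism.
\end{proof}

Let $J$ be a bounded complex of injective $R$-modules in nonnegative degrees, for example a single injective module. The \emph{intersection cochain sheaf} is the Verdier dual
\[
\mc D_J^*(U)=\Hom^*_R\bigl(\Gamma_c(U;\mc I^*),J\bigr)[-n].
\]
This is a complex of flabby sheaves \cite[\S V.7]{Bo}. By Proposition \ref{P: hyper}, it is quasi-isomorphic as a presheaf to the complex of singular intersection cochains $U\mapsto\Hom^*_R(IC_*(U),J)$.

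Next we recall the Deligne sheaf for a general perversity \cite{F10}. Put $U_k=X-X^{n-k}$, with inclusions $i_k:U_k\to U_{k+1}$ and $\iota_k:X_{n-k}\to U_{k+1}$. Given a local system $\mc L$ on $U_1=X_n$, put $\mc P_1^*=\mc L$ and define $\mc P^*_{k+1}$ by the triangle
\[
\mc P^*_{k+1}\to Ri_{k*}\mc P^*_k\to\iota_{k*}\,\tau_{>\bar p}\,\iota_k^*Ri_{k*}\mc P^*_k\xrightarrow{+1}.
\]
The truncation makes sense because $\bar p$ is locally constant on $X_{n-k}$. The Deligne sheaf is $\mc P^*_{\bar p}(\mc L)=\mc P^*_{n+1}$. If $\bar p$ is a nonnegative nondecreasing function of the codimension, then $\mc P^*_{k+1}=\tau_{\le\bar p(k)}Ri_{k*}\mc P^*_k$, as in \cite{GM2,F07}.

The usual axiomatic characterization requires no constructibility; compare \cite[\S1.4]{BBD}.

\begin{lemma}\label{L: axioms}
A complex $\mc F^*$ is isomorphic to $\mc P^*_{\bar p}(\mc L)$ if and only if the following hold for all $k\ge1$ and $x\in X_{n-k}$:
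\begin{enumerate}
\item $\mc F^*|_{U_1}\cong\mc L$;
\item $\mc H^j(\mc F^*)_x=0$ for $j>\bar p(x)$;
\item $\mc H^j(\iota_k^!\mc F^*)_x=0$ for $j\le\bar p(x)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $U_{k+1}$ there is a triangle $\mc F^*\to Ri_{k*}i_k^*\mc F^*\to\iota_{k*}\iota_k^!\mc F^*[1]\xrightarrow{+1}$. Axioms 2 and 3 say exactly that its restriction to $X_{n-k}$ is the truncation triangle of the middle term at $\bar p$. This holds for the Deligne sheaf by construction. Conversely, when it holds, the triangle is the one that defines $\mc P^*_{k+1}$ from $\mc F^*|_{U_k}$, and we conclude by induction on $k$.
\end{proof}

\subsection{The attaching axiom}\label{S: attach}

The next proposition takes the place of the computations on distinguished and deleted neighborhoods in \cite{F07,F09}. The set $Z$ need not be a manifold or a stratum, and it may be wildly embedded.

\begin{proposition}\label{P: attach}
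Let $\iota:Z\to X$ be the inclusion of a locally closed subset with $\dim Z\le d$. If each point of $Z$ is acyclic in all degrees $\ge a$, then $\mc H^j(\iota^!\mc{IS}^*)=0$ for $j\le n-a-d$.
\end{proposition}
\begin{proof}
We first show that if $K\subset Z$ is compact and $\dim K\le e$, then
\begin{equation}\label{E: local coh}
H^j(\Gamma_K(X;\mc I^*))=0\qquad\text{for } j\le n-a-e .
\end{equation}
Choose compact neighborhoods $N_r$ of $K$ with $N_{r+1}\subset\Int N_r$ and $\bigcap N_r=K$. Consider the exact sequences
\[
0\to\Gamma_{N_r}(X;\mc I^*)\to\Gamma(X;\mc I^*)\to\Gamma(X-N_r;\mc I^*)\to0 .
\]
The map $\Gamma(X;\mc I^*)\to\Gamma(X-K;\mc I^*)=\varprojlim\Gamma(X-N_r;\mc I^*)$ is onto by flabbiness. So the tower $\Gamma_{N_r}(X;\mc I^*)$ has vanishing $\varprojlim{}^{1}$, and its limit is $\Gamma_K(X;\mc I^*)$. This tower is interleaved with the tower $\Gamma_c(\Int N_r;\mc I^*)$. By Proposition \ref{P: hyper}, the Milnor sequence therefore reads
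\[
0\to\varprojlim{}^{1}\,IH_{n-j+1}(\Int N_r)\to H^j(\Gamma_K(X;\mc I^*))\to\varprojlim IH_{n-j}(\Int N_r)\to0 .
\]
If $n-j\ge a+e$, both towers are pro-zero by Proposition \ref{P: compact}. This proves \eqref{E: local coh}.

Now $Z$ has a basis of relatively open sets $V$ whose closure $\bar V$ in $Z$ is compact and whose frontier $\bar V-V$ has dimension at most $d-1$. For such a $V$, flabbiness gives an exact sequence
\[
0\to\Gamma_{\bar V-V}(X;\mc I^*)\to\Gamma_{\bar V}(X;\mc I^*)\to\Gamma(V;\iota^!\mc I^*)\to0 .
\]
Let $j\le n-a-d$. By \eqref{E: local coh}, the middle term has no cohomology in degree $j$, and the first term has none in degree $j+1$. So $H^j(\Gamma(V;\iota^!\mc I^*))=0$. Passing to stalks completes the proof.
\end{proof}

\subsection{Agreement with the Deligne sheaf on filtered spaces}\label{S: criterion}

Given $X$, $\bar p$ and $\mc G$, we consider the following two conditions.
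\begin{itemize}
\item[(Co)] \emph{The cone condition.} Each $x\in\Sigma$ is acyclic in all degrees $i\ge m(x)-1$.
\item[(GP)] \emph{The general position condition.} For each $x\in\Sigma$, we have $IH_i(X,X-x)=0$ for $i<n-\bar p(x)$.
\end{itemize}

\begin{theorem}\label{T: criterion}
Let $X$ be any dimensionally filtered space.
\begin{enumerate}
\item[(a)] Condition \textup{(Co)} holds if and only if $\mc D^*_J\cong\mc P^*_{\bar q}(\Hom(\mc G,J))$ for every injective $R$-module $J$.
\item[(b)] If \textup{(Co)} holds, then $\mc{IS}^*\cong\mc P^*_{\bar p}(\mc G\otimes\mc O)$ if and only if \textup{(GP)} holds.
\end{enumerate}
Thus the chain and cochain sheaves are all isomorphic to these Deligne sheaves if and only if \textup{(Co)} and \textup{(GP)} both hold. If $X$ is pointwise tame, then \textup{(Co)} holds for all $\bar p$ and $\mc G$.
\end{theorem}
\begin{proof}
The last statement is Lemma \ref{L: cone}. For (b), we check the axioms of Lemma \ref{L: axioms}.

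1. On the homology manifold $X_n$, the stalk cohomology $H_{n-j}(X_n,X_n-x;\mc G)$ vanishes for $j\ne0$. For $j=0$ these modules form the sheaf $\mc G\otimes\mc O$.

2. By Proposition \ref{P: hyper}, $\mc H^j(\mc{IS}^*)_x=IH_{n-j}(X,X-x)$. So Axiom 2 is equivalent to (GP).

3. Apply Proposition \ref{P: attach} to an open subset $Z$ of $X_{n-k}$ on which $\bar p$ is constant, with $d=n-k$ and $a=k-\bar p-1$. Then $n-a-d=\bar p+1$, so (Co) implies Axiom 3.

For (a), note that $\mc H^j(\mc D^*_J)_x=\varinjlim_{U\ni x}\Hom_R(IH_j(U),J)$. We check the axioms for the perversity $\bar q$.

1. The space $X_n$ is locally contractible, so $\mc D_J^*|_{X_n}\cong\Hom(\mc G,J)$.

2. Since $\bar q+1=m-1$, condition (Co) implies Axiom 2.

3. Let $U\subset U_{k+1}$ be an open neighborhood of $x\in X_{n-k}$ such that $m$ is constant on $Z=U\cap X_{n-k}$. The cohomology of $\mc D_J^*$ on $U$ with supports in $Z$ is that of $\Hom^*_R(IC_*(U,U-Z),J)$. By \eqref{E: miss}, it vanishes in degrees $j\le m-1=\bar q+1$. So Axiom 3 always holds.

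It remains to deduce (Co) from Axiom 2. Take $J=\Hom_\Z(R,\R/\Z)$, so that $\Hom_R(-,J)$ is the Pontryagin dual. Fix $i\ge m(x)-1$, an open neighborhood $U$ of $x$, and a decreasing basis of open neighborhoods $V_r\subset U$. Let $M_r$ be the image of $IH_i(V_r)$ in $IH_i(U)$. Axiom 2 says that the compact dual group of $IH_i(U)$ is the increasing union of the closed subgroups $M_r^\perp$. By Baire's theorem one of these is open, and so has finite index. The sequence therefore stabilizes, and some $M_r^\perp$ is the whole group. Then $M_r=0$.
\end{proof}

\begin{remark}
Every filtration of a locally finite simplicial complex by subcomplexes is pointwise tame, so (GP) alone decides the comparison there. A CS set is also pointwise tame. In a neighborhood $\R^{n-k}\times cL$, Lemma \ref{L: product} and \eqref{E: miss} give (GP). So Theorem \ref{T: criterion} contains the comparison theorems of \cite{F07,F10} for pseudomanifolds.
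\end{remark}

\subsection{Agreement on homotopically stratified spaces}\label{S: main}

To verify (GP), we need the local homology of the singular strata, about which Definition \ref{D: hs} assumes nothing. It turns out to be determined by Theorem \ref{T: criterion}, applied with a perversity so large that (GP) is vacuous. The result is analogous to the theorem of Daverman and Husch \cite{DH} on the base of an approximate fibration of a manifold.

\begin{proposition}\label{P: homology manifold}
If $X$ is homotopically stratified, then $X_d\cap\overline{X_n}$ is a homology $d$-manifold for each $d$.
\end{proposition}
\begin{proof}
By Lemma \ref{L: closure}, we may assume that $X_n$ is dense. We use downward induction on $d$. Let $x\in S=X_d$ with $d<n$, and let $t>d$ be least such that $x\in\overline{X_t}$. By Lemma \ref{L: closure}, $t$ depends only on the component of $x$ in $S$.

By induction, $X^t$ is a homotopically stratified space with regular stratum $X_t$. We work in this space. Near $x$ its only strata are $S$ and $X_t$. The local holink $L$ is nonempty and consists of paths into $X_t$. Take $R=\Z$, the constant perversity $t$, and $\mc G=\Z\oplus\mc O$, where $\mc O=\mc O_{X_t}$. Then $\mc G\otimes\mc O\cong\Hom(\mc G,\Z)$. Put
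\[
A=C_*(L;\mc G),\qquad \Theta=C_*(S,S-x;\Z).
\]
Both are complexes of free abelian groups.

Condition (Co) holds by Corollary \ref{C: local}(1), and (GP) is vacuous. So $\mc{IS}^*$ is the Deligne sheaf. Since $\dim X_t\le t$, the truncation at $t$ has no effect at $x$. By Corollary \ref{C: local}(2), the stalk cohomology of the Deligne sheaf at $x$ is
\[
\varinjlim_{U\ni x} H^j(U\cap X_t;\mc G\otimes\mc O)\cong H^j(L;\mc G\otimes\mc O)\cong H^j(\Hom(A,\Z)).
\]
On the other hand $m(x)=-d\le0$, so $IC_*(\hat L)$ is acyclic by \eqref{E: cone}. Hence $IC_*(\hat L,L)$ is quasi-isomorphic to $A$ shifted up by one. Corollary \ref{C: local}(3) computes the stalk of $\mc{IS}^*$, and we obtain
\begin{equation}\label{E: link duality}
H^j(\Hom(A,\Z))\cong H_{t-1-j}(\Theta\otimes A)\qquad\text{for all } j.
\end{equation}

An ENR has countable homology with countable local coefficients. So $H_*(\Theta)$ is countable. So is $H_*(A)$, which by Corollary \ref{C: local}(2) is a retract of some $H_*(U\cap X_t;\mc G)$. Thus the left side of \eqref{E: link duality} is countable, and it vanishes for $j\ge t$.

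If $G$ is an abelian group with $\Hom(G,\Z)$ and $\Ext(G,\Z)$ both countable, then $G$ is finitely generated \cite[Proposition 3F.12]{Ha}. It follows that $H_*(A)$ is finitely generated in total. By \eqref{E: link duality}, so is $H_*(\Theta\otimes A)$. Since $L\ne\emptyset$, the complex $A$ has $\Z$ as a direct summand in degree $0$. Hence $H_*(\Theta)$ is finitely generated in total as well.

A complex of abelian groups is determined up to quasi-isomorphism by its homology. So $\Hom(A,\Z)$ and $\Theta\otimes A$ are quasi-isomorphic up to a shift. Take the derived tensor product with a field $\F$ and compare total dimensions. With $b=\dim H_*(A\otimes\F)$, which is finite and nonzero, we get
\[
b=b\cdot\dim H_*(\Theta\otimes\F).
\]
Thus $H_*(\Theta\otimes\F)$ is one-dimensional for every field. So $H_*(\Theta)$ is $\Z$, concentrated in a single degree $e$.

By \eqref{E: link duality}, $t-1-e$ is the largest degree in which $H^*(L;\mc G\otimes\mc O)$ is nonzero. Transport along paths in $S$ gives homotopy equivalences of the local holinks, compatible with the coefficients. So $e$ is constant on the component of $x$. This component is therefore a homology $e$-manifold. Since it has dimension $d$, we have $e=d$.
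\end{proof}

\begin{theorem}\label{T: main}
Let $X$ be homotopically stratified in the sense of Definition \ref{D: hs}; for example, let $X$ be any $n$-dimensional manifold homotopically stratified space. Let $\bar p$ be any perversity and $\mc G$ any local system of $R$-modules on $X_n$. Then \textup{(Co)} and \textup{(GP)} hold, and
\[
\mc{IS}^*\cong\mc P^*_{\bar p}(\mc G\otimes\mc O).
\]
In particular,
\begin{align*}
I^{\bar p}H^\infty_{n-i}(X;\mc G_0)&\cong\H^i(X;\mc P^*_{\bar p}(\mc G\otimes\mc O)),\\
I^{\bar p}H^c_{n-i}(X;\mc G_0)&\cong\H^i_c(X;\mc P^*_{\bar p}(\mc G\otimes\mc O)).
\end{align*}
The cohomology sheaves of $\mc{IS}^*$ are locally constant on each stratum.
\end{theorem}
\begin{proof}
Condition (Co) holds because $X$ is pointwise tame. Outside the closure of $X_n$, the sheaf $\mc{IS}^*$ is zero. So let $x\in S=X_{n-k}$, $k\geq 1$, lie in this closure. We may take the neighborhood $B$ of Proposition \ref{P: model} to be connected. It is then a homology $(n-k)$-manifold, by Lemma \ref{L: closure} and Proposition \ref{P: homology manifold}.

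For compact $K\subset B$, Corollary \ref{C: local}(3) gives natural maps
\[
H_{n-k}(B,B-K;\Z)\otimes IH_{k-j}(\hat L,L)\to IH_{n-j}(X,X-K).
\]
These are isomorphisms when $K$ is a point. Hence
\begin{equation}\label{E: stalk}
\mc H^j(\mc{IS}^*)|_B\cong\mc O_B\otimes IH_{k-j}(\hat L,L).
\end{equation}
This sheaf is locally constant. By \eqref{E: cone}, it vanishes if $k-j<m(x)$, that is, if $j>\bar p(x)$. So (GP) holds. Now apply Theorem \ref{T: criterion} and Proposition \ref{P: hyper}.
\end{proof}

\subsection{Constructibility, duality and invariance}\label{S: consequences}

We first show that the finiteness of the local groups requires no compact domination of the holinks.

\begin{corollary}\label{C: finite}
Let $X$ be homotopically stratified, let $R$ be noetherian, and let $\mc G$ have finitely generated stalks. Then the modules $IH_i(L_x)$ and $\mc H^j(\mc{IS}^*)_x$ are finitely generated. If $X$ is compact, so is each $IH_i(X)$.
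\end{corollary}
\begin{proof}
Suppose that the $IH_i(L_x)$ are finitely generated. Then the statement on stalks follows from \eqref{E: stalk} and \eqref{E: cone}. By Corollary \ref{C: local}(2), all points are finite in all degrees. So the last statement follows from Proposition \ref{P: compact}, with $a=-n$.

We treat $IH_i(L_x)$ by downward induction on the dimension $d$ of the stratum $S$ of $x$. We may assume that $x\in\overline{X_n}$. The module does not change if we delete $X^{d-1}$ and set $\bar p=n$ on $S$, so we do both. Points of $S$ are now acyclic in all degrees, and the other points are finite in all degrees by induction. So all compact sets are finite in all degrees. By \eqref{E: stalk} and \eqref{E: cone}, it suffices to show that each $IH_i(X,X-x)$ is finitely generated.

Let $h:V\times I\to X$ be a contraction to $x$. By Theorem \ref{T: main}, $\mc F^*=h^*\mc{IS}^*$ is cohomologically bounded, and its cohomology sheaves are constant on each segment $y\times(0,1]$. A constant sheaf on $(0,1]$ has no compactly supported cohomology. So proper base change for $V\times I\to V$ shows that
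\[
\H^*(V\times I;\mc F^*)\to\H^*(V\times0;\mc F^*)
\]
is an isomorphism. On $V\times0$ the complex $\mc F^*$ is constant with value $\mc{IS}^*_x$. Since $h$ fixes $x$, restriction to $V\times1$ shows that $\H^*(V;\mc{IS}^*)\to\mc H^*(\mc{IS}^*)_x$ is onto. Hence $IH_i(X,X-N)\to IH_i(X,X-x)$ is onto for every compact neighborhood $N\subset V$ of $x$.

Since $x$ is acyclic, it has an open neighborhood $U$ for which $IH_i(U)\to IH_i(X,X-x)$ is zero. The boundary map then embeds $IH_i(X,X-x)\cong IH_i(U,U-x)$ in $IH_{i-1}(U-x)$. Choose $N$ as above and an open $U'\supset N$ with compact closure in $U$. By excision and the surjectivity just proved, the embedded module lies in the image of $IH_{i-1}(U'-N)$. This image is finitely generated, because $U'-N$ lies in a compact subset of $U-x$.
\end{proof}

The next corollary extends the duality theorem of \cite{F09} to all homotopically stratified spaces. The torsion condition in part (2) is that of Goresky and Siegel \cite{GS}.

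\begin{corollary}[Poincar\'e duality]\label{C: duality}
Let $X$ be homotopically stratified, and let $\bar p$ and $\bar q$ be complementary.
\begin{enumerate}
\item For every $\mc G$ and every injective $R$-module $J$,
\[
\Hom_R\bigl(I^{\bar p}H^c_i(X;\mc G_0),J\bigr)\cong I^{\bar q}H^\infty_{n-i}\bigl(X;(\Hom(\mc G,J)\otimes\mc O)_0\bigr).
\]
This applies in particular if $R=J$ is a field.
\item Let $R$ be a principal ideal domain, and let $\mc G$ have finitely generated free stalks. Suppose that $I^{\bar p}H^c_{\bar q(x)}(L_x;\mc G_0)$ is torsion free for all $x\in\Sigma$. Then, with $\mc G'=\Hom(\mc G,R)\otimes\mc O$, there is an exact sequence
\begin{multline*}
0\to\Ext\bigl(I^{\bar p}H^c_{i-1}(X;\mc G_0),R\bigr)\to I^{\bar q}H^\infty_{n-i}(X;\mc G'_0)\\
\to\Hom\bigl(I^{\bar p}H^c_i(X;\mc G_0),R\bigr)\to0 .
\end{multline*}
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{T: criterion}(a), the left side in (1) is $\H^i(X;\mc P^*_{\bar q}(\Hom(\mc G,J)))$. Apply Theorem \ref{T: main} with perversity $\bar q$, using $\mc O\otimes\mc O\cong\Z$.

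For (2), let $J$ be a two-term injective resolution of $R$. As in the proof of Theorem \ref{T: criterion}(a), the complex $\mc D_J^*$ satisfies Axioms 1 and 3 for $\mc P^*_{\bar q}(\Hom(\mc G,R))$. By Corollary \ref{C: local}(2), $\mc H^j(\mc D_J^*)_x$ is an extension of $\Hom(IH_j(\hat L),R)$ by $\Ext(IH_{j-1}(\hat L),R)$. By \eqref{E: cone}, the only term that can be nonzero for $j>\bar q(x)$ is $\Ext(IH_{\bar q(x)}(L_x),R)$. It vanishes, since the module is torsion free and, by Corollary \ref{C: finite}, finitely generated. So Axiom 2 holds too. Now apply Theorem \ref{T: main} and the universal coefficient theorem.
\end{proof}

Finally, we extend Quinn's invariance theorem \cite{Q87} to local coefficients, locally finite chains and superperversities. The inequalities on perversities that we use are the familiar ones; see \cite{F19}, where two stratifications are compared through a common coarsening. Proposition \ref{P: attach} allows us to use the obvious common refinement instead, however wild it may be.

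\begin{corollary}[Topological invariance]
Let $\{X^d\}$ and $\{X'^d\}$ be two homotopically stratified filtrations of $X$ with the same $n$. Let $\mc G$ and $\mc G'$ be coefficient systems that are isomorphic on $X-(\Sigma\cup\Sigma')$. Let $\bar p$ depend only on the codimension, with $\bar p(k)\le\bar p(k+1)\le\bar p(k)+1$. Suppose that either
\begin{enumerate}
\item[(i)] $\Sigma=\Sigma'$, or
\item[(ii)] $\bar p(2)=0$ and neither filtration has a stratum of codimension one.
\end{enumerate}
Then the two singular intersection chain sheaves are quasi-isomorphic.
\end{corollary}
\begin{proof}
Put $Z^d=X^d\cup X'^d$. This filtration has $\dim Z^d\le d$. By symmetry, it suffices to show that the sheaf $\mc{IS}^*$ of $\{X^d\}$ satisfies the axioms of Lemma \ref{L: axioms} for the filtration $\{Z^d\}$. Axiom 1 is clear.

Let $z\in Z_{n-l}$ with $l\geq1$. Then $z\in X_{n-k}$ for some $k\le l$. If $k\ge1$, then $\bar p(k)\le\bar p(l)$ and $k-\bar p(k)\le l-\bar p(l)$. If $k=0$, then we are in case (ii), so $0\le\bar p(l)\le l-2$; here the stalk cohomology lies in degree $0$, and $z$ is acyclic in degrees $\ge1$.

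In either case, the stalk cohomology at $z$ vanishes above $\bar p(l)$, which is Axiom 2. Also $z$ is acyclic in all degrees $\ge l-\bar p(l)-1$. Proposition \ref{P: attach}, applied to $Z_{n-l}$, gives Axiom 3.
\end{proof}

The proof applies equally to any two dimensional filtrations that satisfy (Co) and (GP).

\subsection{Examples}\label{S: examples}

The assumption on the regular stratum in Theorem \ref{T: main} is needed already for Axiom 1. The following examples show that (T), (F) and local compactness are needed too, even when all strata are manifolds. We use $\mc G=\Z$ and, unless stated otherwise, $\bar p=0$.

\begin{example}[Without (T)]
Let $X$ be the one-point compactification of a countably infinite disjoint union of $2$-spheres, with $X^0=X^1=\{x\}$ the added point. No nonconstant path passes through $x$, so (F) and (GP) hold trivially. We have $IH_2^\infty(X)\cong\bigoplus_{\mathbb N}\Z$, whereas $\H^0(X;\mc P^*)\cong\prod_{\mathbb N}\Z$. So \eqref{E: comparison} fails.

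If instead $\bar p(x)=-1$, then $\mc{IS}^*$ and $\mc P^*$ are both the extension of $\Z$ by zero, although (Co) fails in degree $2$. So the agreement of the chain sheaf alone does not imply (Co), and the cochain sheaf cannot be left out of the equivalence in Theorem \ref{T: criterion}.
\end{example}

\begin{example}[Without (F)]
Let $X$ be the suspension of a $2$-torus. Let $X^0=\emptyset$, and let $X^1=X^2$ be the circle obtained by suspending two points of the torus. This is a polyhedral pair, so $X$ is pointwise tame and satisfies (T). The circle does not separate $X$ locally, so $\mc P^*=\Z_X$ and $\H^1(X;\mc P^*)=H^1(X)=0$.

Take a homologically nontrivial loop in the torus that avoids the two points. Its suspension is an intersection $2$-cycle that is nonzero in $H_2(X)$. For this perversity $IC_*(X)$ is a subcomplex of the ordinary chain complex, so $IH_2(X)\ne0$, and \eqref{E: comparison} fails. In particular, (Co) does not imply (GP).
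\end{example}

\begin{example}[Without local compactness]
Let $X$ be the union of the open upper half plane and the origin $x$, with $X^0=X^1=\{x\}$. Conditions (T) and (F) hold, and $\mc P^*=\Z_X$. But Lemmas \ref{L: excision} and \ref{L: cone} give
\[
\mc H^0(\mc{IS}^*)_x\cong IH_2(X,X-x)\cong H_1(X-x)=0 .
\]
So $\mc{IS}^*$ is not the Deligne sheaf.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{Bo} A. Borel et al., \emph{Intersection cohomology}, Progress in Mathematics 50, Birkh\"auser, 1984.

\bibitem{Br} G. Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.

\bibitem{CS} S. Cappell and J. Shaneson, \emph{Singular spaces, characteristic classes, and intersection homology}, Ann. of Math. \textbf{134} (1991), 325--374.

\bibitem{CST} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e, \emph{Blown-up intersection cochains and Deligne's sheaves}, arXiv:1801.02992.

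\bibitem{DH} R. Daverman and L. Husch, \emph{Decompositions and approximate fibrations}, Michigan Math. J. \textbf{31} (1984), 197--214.

\bibitem{F03} G. Friedman, \emph{Stratified fibrations and the intersection homology of the regular neighborhoods of bottom strata}, Topology Appl. \textbf{134} (2003), 69--109.

\bibitem{F07} G. Friedman, \emph{Singular chain intersection homology for traditional and super-perversities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1977--2019; arXiv:math/0407301.

\bibitem{F09} G. Friedman, \emph{Intersection homology and Poincar\'e duality on homotopically stratified spaces}, Geom. Topol. \textbf{13} (2009), 2163--2204; arXiv:math/0702087.

\bibitem{F10} G. Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata \textbf{148} (2010), 103--135.

\bibitem{F19} G. Friedman, \emph{Two short proofs of the topological invariance of intersection homology}, arXiv:1904.06456.

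\bibitem{GM2} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{GS} M. Goresky and P. Siegel, \emph{Linking pairings on singular spaces}, Comment. Math. Helv. \textbf{58} (1983), 96--110.

\bibitem{HS} N. Habegger and L. Saper, \emph{Intersection cohomology of cs-spaces and Zeeman's filtration}, Invent. Math. \textbf{105} (1991), 247--272.

\bibitem{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hu99} B. Hughes, \emph{Stratified path spaces and fibrations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 351--384.

\bibitem{Hu02} B. Hughes, \emph{The approximate tubular neighborhood theorem}, Ann. of Math. \textbf{156} (2002), 867--889.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Ki} H. King, \emph{Topological invariance of intersection homology without sheaves}, Topology Appl. \textbf{20} (1985), 149--160.

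\bibitem{Q87} F. Quinn, \emph{Intrinsic skeleta and intersection homology of weakly stratified sets}, in Geometry and topology (Athens, Ga., 1985), Lecture Notes in Pure and Appl. Math. 105, Dekker, 1987.

\bibitem{Q88} F. Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. \textbf{1} (1988), 441--499.

\bibitem{Sp} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\end{thebibliography}

\end{document}
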